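\documentclass[twoside,a4paper,reqno,11pt]{amsart}
\usepackage{amsfonts, amsmath, amssymb, latexsym}
\usepackage[top=30mm,right=30mm,bottom=30mm,left=30mm]{geometry}
\usepackage{hyperref}

\renewcommand{\l}{\lambda}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Sp}{{\rm Sp}}
\newcommand{\SO}{{\rm SO}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}

\newtheorem{theorem}{Theorem}
\newtheorem{corol}[theorem]{Corollary}
\newtheorem*{conj*}{Conjecture}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[The depth of classical groups]{The depth of classical algebraic groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

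\begin{abstract}
The depth $\l(G)$ of a connected algebraic group $G$ is the least length of a chain from $G$ to $1$ in which each term is a maximal connected subgroup of the previous one. For $G$ simple of rank $r$ in characteristic $p>0$, Burness, Liebeck and Shalev bounded $\l(G)$ above by $O((\log r)^2)$, and below by the inverse of a tower function.

We prove that $\l(G) = O((\log r \log\log r)^{3/4})$, uniformly in $p$, and that $\l(G) > \frac{1}{33}\sqrt{\log_p r}$ for all ranks outside a set of density zero. For $r \leqs \exp(p^{2-\e})$ we obtain a matching upper bound, so in this range the largest depth has order exactly $\sqrt{\log_p r}$.

The lower bound rests on a new estimate for the dimensions of restricted irreducible modules. This shows that a simple algebraic group has at most $\exp(12\sqrt{\log p \log N})$ such modules of dimension at most $N$, for $N \geqs p$, which is sharp apart from the constant $12$.
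\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

Let $G$ be a connected affine algebraic group over an algebraically closed field $K$. A chain of closed connected subgroups
\[
G = G_0 > G_1 > \cdots > G_t = 1
\]
is \emph{unrefinable} if no closed connected subgroup lies strictly between two consecutive terms. The largest possible $t$ is the \emph{length} $l(G)$, and the smallest is the \emph{depth} $\l(G)$. Burness, Liebeck and Shalev introduced these invariants in \cite{BLS}, following their work on finite simple groups \cite{BLS1}. Versions for compact Lie groups, real algebraic groups and associative algebras have since been studied in \cite{BLS3, Ser, SS}.

The paper \cite{BLS} gives a formula for the length of every connected group. It also computes the depth of the simple groups in characteristic zero, where the answer is at most $6$, and of the exceptional groups in all characteristics. For classical groups in characteristic $p>0$ it leaves a wide gap. If $G$ has rank $r$, then \cite[Theorem 5]{BLS} states that
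\begin{equation}\label{e:bls}
\psi_p(r) \leqs \l(G) \leqs 2(\log_2 r)^2+12,
\end{equation}
where $\psi_p(r)$ is the least $i$ for which the $i$-th term of the sequence $e_1=p$, $e_{i+1}=p^{e_i^2}$ is at least $r$. We know of no later improvement to either bound.

In this paper we improve the upper bound for all large ranks, and the lower bound for almost all ranks. From now on $K$ has characteristic $p>0$. Constants, including those implied by the $O$-notation, are absolute unless we indicate otherwise; in particular they do not depend on $p$. Our first result shows that the depth grows more slowly than $\log r$.

\begin{theorem}\label{t:upper}
There is an absolute constant $C$ such that
\[
\l(G) \leqs C(\log r \, \log\log r)^{3/4}
\]
for every simple algebraic group $G$ of rank $r \geqs 3$ in positive characteristic.
\end{theorem}

The exponent drops to $\frac{1}{2}$ once $p$ exceeds $(\log r)^{1/2}$ by a small power of $\log r$.

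\begin{theorem}\label{t:large}
For each $\e>0$ there is a constant $C_{\e}$ such that
\[
\l(G) \leqs C_{\e}\left(1+\sqrt{\log_p r}\right)
\]
for every simple algebraic group $G$ in characteristic $p$ of rank $r \leqs \exp(p^{2-\e})$.
\end{theorem}

Next we consider lower bounds. By \cite[Example 3.11]{BLS}, for $p \geqs 5$ the lower bound in \eqref{e:bls} has about the right size along a sparse sequence of ranks. The following theorem shows that such ranks are rare.

\begin{theorem}\label{t:lower}
Let $x \geqs p$ and $\e>0$. There are at most $x^{32\e}$ integers $r \leqs x$ for which some simple algebraic group of rank $r$ over $K$ has depth at most $\e\sqrt{\log_p x}$.
\end{theorem}

In particular, for fixed $p$ we have $\l(G) > \frac{1}{33}\sqrt{\log_p r}$ for all simple groups $G$ whose rank $r$ lies outside a set of density zero. Let $\Lambda_p(x)$ be the largest depth of a simple algebraic group over $K$ of rank at most $x$. Theorems \ref{t:large} and \ref{t:lower} determine its order of magnitude in a long range.

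\begin{corol}\label{c:sharp}
Let $\e>0$ and let $x$ be an integer with $p \leqs x \leqs \exp(p^{2-\e})$. Then
\[
\tfrac{1}{33}\sqrt{\log_p x} < \Lambda_p(x) \leqs 2C_{\e}\sqrt{\log_p x}.
\]
The lower bound holds for all integers $x \geqs p$.
\end{corol}

For fixed $p$ and $x \to \infty$, our results place $\Lambda_p(x)$ between $(\log x)^{1/2-o(1)}$ and $(\log x)^{3/4+o(1)}$. We expect the exponent $\frac{1}{2}$ to be correct, but we have not proved this. The obstacle is described in Section \ref{s:fixed}.

The proof of Theorem \ref{t:lower} needs an upper bound on the number of restricted irreducible modules of small dimension. We write $L(\mu)$ for the irreducible module with highest weight $\mu$, and $\omega_i$ for the fundamental dominant weights.

\begin{theorem}\label{t:growth}
\mbox{ }
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] If $\mu = \sum_{i} a_i\omega_i$ is a restricted dominant weight for $\SL_n(K)$, then
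\[
\dim L(\mu) \geqs \prod_{i=1}^{n-1}(a_i+1)^{\min(i,\,n-i)}.
\]
\item[{\rm (ii)}] If $N \geqs p$, then a simple algebraic group over $K$ has at most $p^{12\sqrt{\log_p N}}$ restricted irreducible modules of dimension at most $N$.
\end{itemize}
\end{theorem}

The closest earlier result is due to Guralnick, Larsen and Tiep \cite[Theorem 1.1]{GLT}, who bound the number of modules in (ii) by $N^{3.8}$, and by $N$ if $p=2$. They also obtain a bound $\exp(O(\sqrt{\log N}))$ for $\SL_n(K)$ when $N<\binom{n}{\lfloor n/2 \rfloor}$. Part (ii) is sharp apart from the constant $12$, because the $p^k$ restricted irreducible modules for $\SL_{k+1}(K)$ all have dimension at most $p^{k^2}$.

Let us indicate the method. Read from the bottom up, an unrefinable chain behaves like a computation of the rank of $G$. Each step adds or multiplies numbers obtained earlier, or passes from a group obtained earlier to the dimension of one of its restricted irreducible modules. Counting these computations, as Erd\H{o}s \cite{Erd} did for addition chains, gives Theorem \ref{t:lower}. For the upper bounds, we show that any large set of distinct dimensions can serve as a set of digits, even if its members are not known explicitly. We then produce such sets using Weyl modules which are irreducible, or which have an exponentially small radical.

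\section{Preliminaries}\label{s:prel}

All subgroups are closed, and we write $\SL_n$ for $\SL_n(K)$. Depth is unchanged by isogenies, so we may choose the isogeny type of a simple group freely. For connected groups $H \leqs G$, let $l(G,H)$ be the maximal length of a chain of connected subgroups from $G$ to $H$.

\begin{lem}\label{l:basic}
Let $H \leqs G$ be connected algebraic groups.
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] $\l(G) \leqs l(G,H)+\l(H)$.
\item[{\rm (ii)}] If $H$ is normal in $G$, then $\l(G/H) \leqs \l(G) \leqs \l(H)+\l(G/H)$.
\item[{\rm (iii)}] If $G \leqs \GL(V)$, then $l(G,H)$ is at most the composition length of the $KH$-module $V \otimes V^*$.
\item[{\rm (iv)}] If $Y$ is a semisimple image of $H$ with at most two simple factors, then $\l(H \times Y) \leqs \l(H)+2$.
\end{itemize}
\end{lem}

\begin{proof}
A chain of maximal length is unrefinable, which gives (i), and (ii) is \cite[Lemma 2.1]{BLS}. In (iii), the Lie algebras of the terms of a chain form a strictly decreasing sequence of $KH$-submodules of $V \otimes V^*$.

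For (iv), let $\Gamma \cong H$ be the graph of a surjective homomorphism $H \to Y$, so that $H \times Y = \Gamma \ltimes Y$. A connected subgroup containing $\Gamma$ has the form $\Gamma Y_0$, where $Y_0$ is a connected subgroup of $Y$ normalised by $\Gamma$, and hence normal in $Y$. So $l(H \times Y, \Gamma) \leqs 2$ and we apply (i).
\end{proof}

\begin{lem}\label{l:geom}
For the standard embeddings we have
\[
l(\SL_{a+b}, \SL_a \times \SL_b) \leqs 8, \qquad l(\SL_{ab}, \SL_a \otimes \SL_b) \leqs 9,
\]
and $l(G,\SL_r) \leqs 17$ if $G = \Sp_{2r}$, $\SO_{2r}$ or $\SO_{2r+1}$.
\end{lem}

\begin{proof}
If $U$ is the natural module for a special linear group, then $U \otimes U$ and $U \otimes U^*$ each have at most three composition factors. Now use Lemma \ref{l:basic}(iii). In the last case, the natural module for $G$ restricts to $\SL_r$ as $U \oplus U^*$ or $U \oplus U^* \oplus K$.
\end{proof}

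We also need Seitz's classification of irreducible triples \cite{Sei}, in the following form. Let $V$ be a nontrivial restricted irreducible $\SL_k$-module and let $X$ be the image of $\SL_k$ in $\SL(V)$. If $X<Y<\SL(V)$ with $Y$ connected, then either $Y$ is $\Sp(V)$ or $\SO(V)$, or $(X,Y,V)$ appears in \cite[Table 1]{Sei}. The entries of that table in which $X$ has type $A$ and unbounded rank are ${\rm I}_6$ and ${\rm I}_7$, with highest weights $\omega_1+\omega_3$ and $2\omega_1+\omega_2$ up to duality. The entries with $X=A_1$ acting on a restricted module have $\dim V$ bounded. (See also the table in \cite[Section 1]{BMT}. The family added to Seitz's list in \cite{CT} has $X$ of type $B$.)

Fix an absolute constant $k_0$ such that only ${\rm I}_6$ and ${\rm I}_7$ occur for $k \geqs k_0$. We call a restricted irreducible $\SL_k$-module \emph{admissible} if $k \geqs k_0$ and its highest weight has at least three nonzero coefficients. The above discussion gives the next lemma.

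\begin{lem}\label{l:seitz}
Let $V$ be an admissible $\SL_k$-module or a restricted irreducible $\SL_2$-module, and let $X$ be the image of the group in $\SL(V)$. Then $l(\SL(V),X) = O(1)$.
\end{lem}

Define a \emph{program} of length $t$ to be a sequence of positive integers $n_1, \ldots, n_t$ in which each $n_i$ satisfies one of the following conditions:
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[(a)] $n_i \leqs p$;
\item[(b)] $n_i = n_a+n_b$ or $n_i = n_an_b$ for some $a,b<i$;
\item[(c)] $n_i$ is the dimension of an admissible $\SL_{n_a}$-module for some $a<i$.
\end{itemize}
Let $\tau(n)$ be the least length of a program containing $n$. Horner's rule in base $p$ uses at most three terms for each digit after the first, so
\begin{equation}\label{e:horner}
\tau(n) \leqs 3\log_p n+2.
\end{equation}

\begin{prop}\label{p:program}
If $G$ is simple of rank $r$, then $\l(G) = O(\tau(r))$.
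\end{prop}

\begin{proof}
Let $n_1, \ldots, n_t$ be a program, and set $H_0=1$ and $H_i = H_{i-1} \times \SL_{n_i}$. We claim that $\l(H_i) \leqs \l(H_{i-1})+O(1)$.

In case (a) we may assume $n_i \geqs 2$. Then $\SL_2$ has a restricted irreducible module of dimension $n_i$, so $\l(\SL_{n_i}) = O(1)$ by Lemmas \ref{l:basic}(i) and \ref{l:seitz}. The claim follows from Lemma \ref{l:basic}(ii).

In cases (b) and (c), put $H = H_{i-1} \times \SL_{n_a}$. Lemma \ref{l:basic}(iv) gives $\l(H) \leqs \l(H_{i-1})+2$. Let $Y \leqs \SL_{n_i}$ be $\SL_{n_a} \times \SL_{n_b}$, $\SL_{n_a} \otimes \SL_{n_b}$ or the image of $\SL_{n_a}$, as appropriate. Then $Y$ is an image of $H$, even if $a=b$, and $l(\SL_{n_i},Y) = O(1)$ by Lemmas \ref{l:geom} and \ref{l:seitz}. Since $H_i$ is a quotient of $H \times \SL_{n_i}$, Lemma \ref{l:basic} yields
\[
\l(H_i) \leqs \l(H \times \SL_{n_i}) \leqs l(\SL_{n_i},Y)+\l(H \times Y) \leqs \l(H)+O(1).
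\]
This proves the claim.

Each $\SL_{n_i}$ is a quotient of $H_t$, so $\l(\SL_n) = O(\tau(n))$ for all $n$. This deals with type $A_r$, as $\tau(r+1) \leqs \tau(r)+2$, and Lemma \ref{l:geom} deals with types $B_r$, $C_r$ and $D_r$. The exceptional groups have bounded dimension.
\end{proof}

The last lemma of this section turns a set of distinct dimensions into a short program. Its proof combines the averaging argument behind the larger sieve \cite{Gal} with a standard estimate for sums of products in a finite field (compare \cite{HI}).

\begin{lem}\label{l:digits}
There is an absolute constant $c \geqs 2$ with the following property. Let $N \geqs 3$ and $m \geqs (c\log N)^4$, and suppose that $\SL_k$ has $m$ admissible modules whose dimensions are distinct and at most $N$. Then for each positive integer $n$ there is a positive integer $n' \leqs 4N^2$ such that
\[
\tau(n) \leqs \tau(n')+O\left(1+\log_p(km)+\frac{\log n}{\log m}\right).
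\]
\end{lem}

\begin{proof}
Let $\cD$ be the set of these $m$ dimensions. By Chebyshev's estimates, the interval $(m/2,m]$ contains at least $c_0m/\log m$ primes, for some absolute $c_0>0$. At most $2\log N/\log m$ of them divide any given nonzero difference of elements of $\cD$. Set $c = 2+2/c_0$. By averaging, there is a prime $q \in (m/2,m]$ for which at most $cm\log N$ pairs $(d,d') \in \cD^2$ satisfy $d \equiv d' \pmod q$. Let $A$ be the image of $\cD$ in $\mathbb{F}_q$. The Cauchy--Schwarz inequality gives
\[
|A| \geqs \frac{m}{c\log N} \geqs m^{3/4} \geqs q^{3/4}.
\]

Let $\chi$ be a nontrivial additive character of $\mathbb{F}_q$ and put $S(t) = \sum_{a,b \in A}\chi(tab)$. For $t \ne 0$ we have $|S(t)| \leqs \sqrt{q}\,|A|$, by Cauchy--Schwarz and orthogonality. So for any $w \in \mathbb{F}_q$, the number of solutions of $a_1a_2+a_3a_4+a_5a_6+a_7a_8=w$ with all $a_i \in A$ is
\[
\frac{1}{q}\sum_{t \in \mathbb{F}_q}S(t)^4\chi(-tw) \geqs \frac{1}{q}\left(|A|^8-(q-1)q^2|A|^4\right)>0.
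\]
Hence each residue class modulo $q$ contains an integer
\[
d = d_1d_2+d_3d_4+d_5d_6+d_7d_8 \leqs 4N^2 \qquad (d_i \in \cD).
\]

If $n>4N^2$, we can therefore write $n = qn_1+d$ with $d$ of this form and $1 \leqs n_1<n/q$. A program containing $k$, $q$ and $n_1$ extends to one containing $n$ by adding $17$ terms. We repeat this with $n_1$ in place of $n$, and so on. After at most $\log n/\log q \leqs 2\log n/\log m$ rounds we reach a positive integer $n' \leqs 4N^2$. Thus
\[
\tau(n) \leqs \tau(n')+\tau(k)+\tau(q)+34\log n/\log m,
\]
and the result follows from \eqref{e:horner}.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Proof of Theorem \ref{t:upper}}

Let $W(\mu)$ be the Weyl module for $\SL_k$ with highest weight $\mu$, and represent $\mu+\rho$ by a sequence of integers $z=(z_1>\cdots>z_k)$, where $\rho$ is the sum of the $\omega_i$. Weyl's formula gives
\[
\dim W(\mu) = \delta(z) := \prod_{a<b}\frac{z_a-z_b}{b-a},
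\]
and we use the same expression to define $\delta$ on arbitrary integer sequences. Write $\nu$ for the $p$-adic valuation. Taking dimensions in Jantzen's sum formula \cite[II.8.19]{Jan}, we obtain
\begin{equation}\label{e:jantzen}
\dim W(\mu)-\dim L(\mu) \leqs \sum_{a<b}\;\sum_{0<d<z_a-z_b}\nu(d)\,\delta(z^{a,b,d}),
\end{equation}
where $z^{a,b,d}$ is obtained from $z$ by replacing $z_a$ with $z_b+d$, and $z_b$ with $z_a-d$.

It is convenient to describe $z$ by the integers that it omits. Let $\cH$ be a $j$-subset of $\{0,\ldots,M\}$, with complement $\cZ = \{z_1>\cdots>z_k\}$, where $k=M+1-j$. Define
\[
\mu_M(\cH) = \sum_{i=1}^{k-1}(z_i-z_{i+1}-1)\omega_i, \qquad w_M(\cH) = \dim W(\mu_M(\cH)).
\]
For a finite set $\mathcal{S}$ of integers, let $\Delta(\mathcal{S})$ be the product of the positive differences of its elements. If $P$ is the product of $|z-h|$ over $z \in \cZ$ and $h \in \cH$, then
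\[
\Delta(\{0,\ldots,M\}) = \Delta(\cZ)\Delta(\cH)P, \qquad \prod_{h \in \cH}h!\,(M-h)! = \Delta(\cH)^2P.
\]
Eliminating $P$, we find that
\begin{equation}\label{e:holes}
w_M(\cH) = \gamma_{M,j}\,\Delta(\cH)\prod_{h \in \cH}\binom{M}{h},
\end{equation}
where $\gamma_{M,j}>0$ depends only on $M$ and $j$.

For a positive integer $Q$, we say that $\cH$ is \emph{$Q$-sparse} if all elements $h<h'$ of $\cH$ satisfy
\[
h'-h \geqs Q \quad \mbox{and} \quad \nu(h'-h+f) = \nu(f) \mbox{ for } 1 \leqs f<Q.
\]
For such sets, the irreducible module accounts for nearly all of the Weyl module. The regrouping of \eqref{e:jantzen} in the next proof is a form of the Jantzen--Schaper formula (see \cite{JM}).

\begin{lem}\label{l:radical}
If $\cH$ is a $Q$-sparse $j$-subset of $\{0,\ldots,M\}$, then
\[
\dim L(\mu_M(\cH)) \geqs \left(1-M^{2j+4}\exp(-Q^2/M)\right)w_M(\cH).
\]
\end{lem}

\begin{proof}
Consider a term of \eqref{e:jantzen} with $\delta(z^{a,b,d}) \ne 0$. The entries of $z^{a,b,d}$ are distinct, and the two new entries lie strictly between $z_b$ and $z_a$. So they are two elements $h<h'$ of $\cH$. Put $f = h-z_b = z_a-h' \geqs 1$.

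The triple $(h,h',f)$ determines $a$ and $b$, and it arises from exactly two values of $d$, namely $f$ and $h'-h+f$. The two corresponding sequences differ by a transposition. Their total contribution to \eqref{e:jantzen} is therefore
\[
\pm\left(\nu(h'-h+f)-\nu(f)\right)w_M(\cH'),
\]
where $\cH'$ is obtained from $\cH$ by replacing $h,h'$ with $h-f,h'+f$. This vanishes if $f<Q$.

Suppose $f \geqs Q$. Fewer than $2j$ factors of $\Delta(\cH)$ change on passing to $\cH'$, so $\Delta(\cH') \leqs M^{2j}\Delta(\cH)$. Moreover,
\[
\frac{\binom{M}{h-f}\binom{M}{h'+f}}{\binom{M}{h}\binom{M}{h'}} = \prod_{i=1}^{f}\frac{h-i+1}{h'+i}\cdot\frac{M-h'-i+1}{M-h+i} \leqs \left(\frac{h}{h'}\right)^{f} \leqs \exp(-Q^2/M).
\]
By \eqref{e:holes}, it follows that $w_M(\cH') \leqs M^{2j}\exp(-Q^2/M)\,w_M(\cH)$. There are at most $M^3$ triples $(h,h',f)$, and each difference of valuations has absolute value at most $M$. The lemma follows.
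\end{proof}

\begin{prop}\label{p:many}
Let $j$ be larger than a suitable absolute constant. Then for some $k \leqs j^4$, the group $\SL_k$ has at least $2^{j/2}$ admissible modules whose dimensions are distinct and at most $\exp(O(j^4(\log j)^3))$.
\end{prop}

\begin{proof}
Set $\ell = \lceil \log j \rceil$ and $Q_0 = 300j^2\ell^2$. Let $q$ be the largest power of $p$ with $q \leqs Q_0$ (possibly $q=1$), and define
\[
\kappa = \lceil Q_0/q \rceil, \quad Q = q\kappa, \quad J = 16\kappa j\ell, \quad M = qJ+1.
\]
Then $1 \leqs \kappa \leqs p$ and $Q_0 \leqs Q \leqs 2Q_0$. Also $M \leqs 17Qj\ell = O(j^3\ell^3)$, so $J < M \leqs j^4$ for large $j$.

We first construct many $Q$-sparse sets. Partition the residues modulo $p$ into the $\kappa$ classes
\[
\{b+a\kappa \,:\, 0 \leqs a<\lfloor p/\kappa \rfloor\} \qquad (0 \leqs b<\kappa)
\]
and fewer than $\kappa$ singletons. There are at least $J/\log J \geqs 4\kappa j$ primes up to $J$, so we can choose a set $\mathcal{P}$ of $2j$ such primes whose residues lie in a single class. If $u<u'$ are in $\mathcal{P}$, then the least nonnegative residue of $u'-u$ is either $0$ or lies in $[\kappa,p-\kappa]$. Consequently $u'-u \geqs \kappa$, and for $1 \leqs f'<\kappa$ neither $f'$ nor $u'-u+f'$ is divisible by $p$. This shows that $\nu(q(u'-u)+f) = \nu(f)$ for $1 \leqs f<Q$ when $f=qf'$ is a multiple of $q$, and the same equality is clear when $q$ does not divide $f$. Hence $q\mathcal{P}$ is $Q$-sparse.

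For each $j$-subset $U$ of $\mathcal{P}$, put $\cH = qU$ and $\Pi(U) = \prod_{u \in U}u$, and consider the modules
\[
L_U = L(\mu_M(\cH)), \qquad L'_U = L(\mu_{M-1}(\cH-1))
\]
for $\SL_{M+1-j}$ and $\SL_{M-j}$, respectively. The set $\cH$ lies in $[2,M-1]$ and contains no two consecutive integers, so both highest weights are sums of $j$ distinct fundamental weights. Both modules are therefore admissible. Each is a composition factor of a tensor product of $j$ exterior powers of the natural module, so its dimension is at most $2^{Mj} = \exp(O(j^4\ell^3))$.

Since $\binom{M-1}{h-1} = \frac{h}{M}\binom{M}{h}$, equation \eqref{e:holes} gives
\[
w_{M-1}(\cH-1)/w_M(\cH) = \gamma\,\Pi(U)
\]
with $\gamma>0$ independent of $U$. Let $\eta = M^{2j+4}\exp(-Q^2/M)$. We have $Q^2/M \geqs Q/(17j\ell) \geqs 17j\ell$ and $\log M \leqs 4\ell$, so
\[
2\eta M^j \leqs 2\exp\left((12j+16)\ell-17j\ell\right)<1.
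\]
Applying Lemma \ref{l:radical} to $\cH$ and to $\cH-1$, we get
\[
(1-\eta)\,\gamma\,\Pi(U) \leqs \frac{\dim L'_U}{\dim L_U} \leqs (1-\eta)^{-1}\gamma\,\Pi(U).
\]

We claim that the ratio in the middle determines $U$. Suppose that $U_1 \ne U_2$ give the same ratio. By unique factorisation we may assume $\Pi(U_1)<\Pi(U_2)$, and these are integers not exceeding $M^j$. But then
\[
1-M^{-j} \geqs \Pi(U_1)/\Pi(U_2) \geqs (1-\eta)^2 > 1-M^{-j},
\]
which is absurd. So the ratio takes $\binom{2j}{j} \geqs 2^j$ values, and hence either $\dim L_U$ or $\dim L'_U$ takes at least $2^{j/2}$ values.
\end{proof}

We can now prove Theorem \ref{t:upper}. Let $n$ be larger than a suitable absolute constant, and set
\[
N = \tfrac{1}{2}n^{1/4}, \qquad j = \left\lfloor c_1(\log n)^{1/4}(\log\log n)^{-3/4} \right\rfloor, \qquad m = \lceil 2^{j/2} \rceil.
\]
If the absolute constant $c_1>0$ is small enough, then the modules in Proposition \ref{p:many} have dimension at most $N$. We also have $m \geqs (c\log N)^4$ and $\log_p(km) = O(j)$. So Lemma \ref{l:digits} provides $n' \leqs \sqrt{n}$ with
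\[
\tau(n) \leqs \tau(n')+O\left((\log n \, \log\log n)^{3/4}\right).
\]
We iterate until the argument falls below an absolute constant, and then use \eqref{e:horner}. Each iteration at least halves $\log n$, so the error terms are dominated by a geometric series. Thus $\tau(n) = O((\log n\,\log\log n)^{3/4})$ for all $n \geqs 3$, and Proposition \ref{p:program} completes the proof.

\subsection{Proof of Theorem \ref{t:large}}

In large characteristic we can use irreducible Weyl modules.

\begin{lem}\label{l:alcove}
Suppose $p \geqs 5$ and $k \geqs \max(k_0,4)$, and let $P$ be the number of primes in $(p/2,p]$. Then $\SL_k$ has $\binom{P}{k-1}$ admissible modules whose dimensions are distinct and at most $p^{k^2/2}$.
\end{lem}

\begin{proof}
Choose primes $z_1>\cdots>z_{k-1}$ in $(p/2,p]$, put $z_k=0$, and let $\mu$ be the weight with $\mu+\rho$ represented by $z$. Every coefficient of $\mu$ lies between $1$ and $p-1$, so $L(\mu)$ is admissible. As $z_1-z_k \leqs p$, the right hand side of \eqref{e:jantzen} is zero. Hence
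\[
\dim L(\mu) = \frac{\prod_{a<b}(z_a-z_b)}{1!\,2!\cdots(k-1)!} \leqs p^{k^2/2}.
\]
We have $z_a-z_b<p/2$ for $a<b<k$, so the prime divisors of the numerator which exceed $p/2$ are precisely $z_1,\ldots,z_{k-1}$. Therefore $\dim L(\mu)$ determines $z$.
\end{proof}

To prove Theorem \ref{t:large}, we may assume $\e<1$. Let $n \leqs \exp(p^{2-\e})$ and $y = \log_p n$. Suppose that $y \geqs y_0$, where $y_0$ is sufficiently large in terms of $\e$. This forces $p$ to be large, so we may assume that $y \leqs p^{2-\e}$, $P \geqs p^{1-\e/4}$ and $p \geqs c^4$. Set
\[
N = \tfrac{1}{2}n^{1/4}, \qquad k = \lfloor \sqrt{y}/2 \rfloor, \qquad m = \binom{P}{k-1}.
\]
Then $p^{k^2/2} \leqs n^{1/8} \leqs N$. Since $k \leqs p^{1-\e/2}$, we also have
\[
p^k \geqs m \geqs (P/k)^{k-1} \geqs p^{\e(k-1)/4} \geqs p^9 \geqs (c\log N)^4.
\]
Lemmas \ref{l:digits} and \ref{l:alcove} now give $n' \leqs \sqrt{n}$ with $\tau(n) \leqs \tau(n')+O(\sqrt{y}/\e)$. The hypothesis on $n$ is inherited by $n'$, so we may iterate until $y<y_0$ and then apply \eqref{e:horner}. Summing a geometric series, we obtain
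\[
\tau(n) \leqs 3y_0+2+O\left(\e^{-1}\sqrt{\log_p n}\right)
\]
for all $n \leqs \exp(p^{2-\e})$. The theorem follows from Proposition \ref{p:program}.

\subsection{Proof of Theorem \ref{t:growth}}

For part (i), we bound $\dim L(\mu)$ below by the dimension of the space of derivatives of a product of minors. Estimating such a space through an extremal monomial is a known technique in algebraic complexity (see \cite[Theorem 1]{GKPT}), and the term order we use is familiar from the study of determinantal ideals (see \cite{KM}).

Write $d_i(g)$ for the leading principal $i \times i$ minor of $g \in \GL_n$. Extend $L=L(\mu)$ to $\GL_n$ so that its highest weight is the character $\prod_i d_i^{a_i}$ of the diagonal torus. Let $v$ be a highest weight vector, and let $\xi \in L^*$ satisfy $\xi(v)=1$ and vanish on all other weight spaces. Then
\begin{equation}\label{e:coeff}
\xi(gv) = \prod_{i=1}^{n-1}d_i(g)^{a_i}
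\end{equation}
for all $g \in \GL_n$. Indeed, the two sides agree on the dense set of products of a lower unitriangular, a diagonal and an upper unitriangular matrix.

Put $m = \lfloor n/2 \rfloor$ and $m' = n-m$. For an $m \times m'$ matrix $X = (x_{st})$, define
\[
g(X) = \begin{pmatrix} X & I_m \\ I_{m'} & 0 \end{pmatrix}, \qquad u(X) = \begin{pmatrix} I_m & X \\ 0 & I_{m'} \end{pmatrix}, \qquad F(X) = \xi(g(X)v).
\]
Since $g(X+Y) = u(X)g(Y)$, each translate $X \mapsto F(X+Y)$ has the form $X \mapsto \xi(u(X)w)$ with $w \in L$. So the translates of $F$ span a space $E$ of dimension at most $\dim L$. Write $F = \sum_{\theta}f_{\theta}X^{\theta}$ in multi-index notation. As $K$ is infinite, $E$ contains the coefficient of each monomial $Y^{\beta}$ in $F(X+Y)$, which is
\[
F_{\beta} = \sum_{\theta}f_{\theta}\binom{\theta}{\beta}X^{\theta-\beta}.
\]

Order monomials lexicographically, listing the variables in decreasing order by reading the rows of $X$ from top to bottom, and each row from right to left. The leading monomial of any minor of $X$ is then the product of its antidiagonal entries. If $i \leqs m$, then $d_i(g(X))$ is the leading principal $i \times i$ minor of $X$. If $i>m$, then up to sign it is the minor on the last $n-i$ rows and the last $n-i$ columns of $X$. In both cases, its leading monomial is the product of the $\min(i,n-i)$ variables $x_{st}$ with $s+t=i+1$.

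These sets of variables are disjoint for distinct $i$. So by \eqref{e:coeff}, the leading monomial of $F$ is $X^{\alpha}$, where $\alpha_{st} = a_{s+t-1}$. All these exponents are less than $p$. Hence, if $\beta \leqs \alpha$ componentwise, then $\binom{\alpha}{\beta} \ne 0$ in $K$ and $F_{\beta}$ has leading monomial $X^{\alpha-\beta}$. These polynomials $F_{\beta}$ are therefore linearly independent, and
\[
\dim L \geqs \dim E \geqs \prod_{s,t}(\alpha_{st}+1) = \prod_{i=1}^{n-1}(a_i+1)^{\min(i,\,n-i)}.
\]
This proves (i).

Now let $H$ be a simple group, which we may take to be simply connected. Deleting at most two nodes from its Dynkin diagram leaves a diagram of type $A_{n-1}$. Let $\mu$ be a restricted dominant weight, with coefficients $a_1,\ldots,a_{n-1}$ on the remaining nodes. On restriction to the corresponding subgroup of type $A_{n-1}$, the module $L(\mu)$ has a composition factor with highest weight $\sum_i a_i\omega_i$. So if $\dim L(\mu) \leqs N$, then (i) gives $\prod_i(a_i+1)^{\min(i,n-i)} \leqs N$.

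Put $y = \sqrt{\log_p N} \geqs 1$. Each positive integer occurs at most twice among the exponents $\min(i,n-i)$. Weighting each tuple $(a_i)$ by $(N/\prod_i(a_i+1)^{\min(i,n-i)})^{1/y}$, we see that the number of possibilities for $\mu$ is at most
\[
p^2N^{1/y}\prod_{i \geqs 1}\left(\sum_{b=1}^{p}b^{-i/y}\right)^2.
\]
Here $N^{1/y} = p^y$, and the factors with $i \leqs 2y$ contribute at most $p^{4y}$. For $\sigma>2$ we have $\sum_{b \geqs 2}b^{-\sigma} \leqs 3 \cdot 2^{-\sigma}$. Since $1-2^{-1/y} \geqs 1/(2y)$, the factors with $i>2y$ contribute at most
\[
\exp\left(6\sum_{i>2y}2^{-i/y}\right) \leqs \exp(3y) \leqs p^{5y}.
\]
The total is at most $p^{2+10y} \leqs p^{12y}$, which proves (ii).

\subsection{Proof of Theorem \ref{t:lower} and Corollary \ref{c:sharp}}

For a connected group $G$ with soluble radical $R(G)$, let $\cR(G)$ be the set of ranks of the simple factors of $G/R(G)$. Note that $\cR(G) = \cR(A) \cup \cR(G/A)$ for any connected normal subgroup $A$. We say that a positive integer $s$ \emph{arises from} a set $\cR$ if some simple group of rank $s$ has a maximal connected subgroup $M$ with $\cR(M) \subseteq \cR$.

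\begin{lem}\label{l:step}
Let $M$ be a maximal connected subgroup of a connected group $G$. Then $\cR(G) \setminus \cR(M)$ has at most one element, and any such element arises from $\cR(M)$.
\end{lem}

\begin{proof}
Let $s \in \cR(G) \setminus \cR(M)$. Choose a surjection $\pi : G \to S$ with $S$ simple of rank $s$, and put $A = (\ker\pi)^0$. As $s \notin \cR(M)$, we have $\pi(M) \ne S$. So $MA \ne G$, and maximality forces $A \leqs M$. It follows that $\pi(M)$ is a maximal connected subgroup of $S$, and that
\[
\cR(G) = \cR(A) \cup \{s\}, \qquad \cR(M) = \cR(A) \cup \cR(\pi(M)).
\]
Both assertions follow.
\end{proof}

Let $D_p(N)$ be the maximum, over all simply connected simple groups $H$ over $K$, of the number of integers up to $N$ which are dimensions of restricted irreducible $KH$-modules.

\begin{lem}\label{l:arise}
If $|\cR| \leqs t$, then at most $40(t+1)^4D_p(2x+1)$ integers $s \leqs x$ arise from $\cR$.
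\end{lem}

\begin{proof}
Write $D = D_p(2x+1)$. Let $S$ be simple of rank $s$ with $9 \leqs s \leqs x$, and let $M$ be a maximal connected subgroup with $\cR(M) \subseteq \cR$. Up to isogeny, $S$ is $\SL(V)$, $\Sp(V)$ or $\SO(V)$, where $\dim V$ is even in the last case if $p=2$. We have $\dim V \leqs 2x+1$, and each value of $\dim V$ allows at most two values of $s$. By \cite[Theorem 1]{LS}, in the form recalled in \cite[Section 3.6]{BLS}, there are three cases to consider.

First, $M$ may be the connected stabiliser of a totally singular or nondegenerate subspace of $V$, or of a nonsingular $1$-space. Then $M/R(M)$ has at most three simple factors, and its rank is $s$ or $s-1$. This rank is a sum of three elements of $\cR \cup \{0\}$, so there are at most $2(t+1)^3$ possibilities for $s$.

Second, $M$ may be a tensor product of two classical groups, acting on $V = U_1 \otimes U_2$. Each of the two groups has at most two simple factors. So $\dim U_i \in \{k+1,2k,2k+1\}$, where $k$ is a sum of two elements of $\cR \cup \{0\}$. This gives at most $9(t+1)^4$ possibilities for $\dim V$.

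Third, $M$ may be simple, with $V$ a restricted irreducible module for its simply connected cover. The rank of $M$ lies in $\cR$, and there are at most five types of any given rank. So there are at most $5tD$ possibilities for $\dim V$.

Allowing for the ranks $s \leqs 8$, the total is at most
\[
8+2(t+1)^3+18(t+1)^4+10tD \leqs 40(t+1)^4D. \qedhere
\]
\end{proof}

\begin{prop}\label{p:count}
The number of integers $r \leqs x$ for which some simple group of rank $r$ over $K$ has depth at most $t$ is at most $\left(80(t+1)^4D_p(2x+1)\right)^t$.
\end{prop}

\begin{proof}
Let $G = G_0>\cdots>G_u=1$ be unrefinable, with $G$ simple of rank $r \leqs x$ and $u \leqs t$. Put $\cR_i = \cR(G_i) \cup \cdots \cup \cR(G_u)$. Then $\cR_u$ is empty, $r \in \cR_0$, and all elements of $\cR_0$ are at most $r$. By Lemma \ref{l:step}, the set $\cR_{i-1}$ is obtained from $\cR_i$ by adding at most one element, which arises from $\cR_i$.

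Hence $r$ is the last term of a sequence of at most $t$ integers in $[1,x]$, each of which arises from the set of its predecessors. If $B$ denotes the bound in Lemma \ref{l:arise}, then the number of such sequences is at most $B+\cdots+B^t \leqs (2B)^t$.
\end{proof}

We now prove Theorem \ref{t:lower}, which is trivial for $\e>1$. Put $y = \sqrt{\log_p x} \geqs 1$ and $t = \lfloor \e y \rfloor \leqs y$. Since $2x+1 \leqs x^3$, Theorem \ref{t:growth}(ii) gives $D_p(2x+1) \leqs p^{21y}$. Also $80 \leqs p^{7y}$ and $(t+1)^4 \leqs 2^{4t} \leqs p^{4y}$. So the bound in Proposition \ref{p:count} is at most $p^{32yt} \leqs x^{32\e}$, as required.

Finally, taking $\e = \frac{1}{33}$ and noting that $x^{32/33}<x$, we obtain the lower bound in Corollary \ref{c:sharp}. The upper bound follows from Theorem \ref{t:large}.

\section{Fixed characteristic}\label{s:fixed}

We close by discussing the gap between Theorems \ref{t:upper} and \ref{t:lower}. In this section $p$ is fixed, and constants may depend on $p$. Corollary \ref{c:sharp} suggests the following.

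\begin{conj*}
We have $\Lambda_p(x) = O(\sqrt{\log x})$ as $x \to \infty$.
\end{conj*}

Our arguments show that this is a question about how often restricted irreducible modules have equal dimensions.

\begin{prop}\label{p:equiv}
\mbox{ }
\begin{itemize}\addtolength{\itemsep}{0.2\baselineskip}
\item[{\rm (i)}] Suppose there exists $\alpha>0$ such that, for all large $k$, the restricted irreducible $\SL_k$-modules have at least $\exp(\alpha k)$ distinct dimensions. Then the conjecture holds.
\item[{\rm (ii)}] If the conjecture holds, then there exists $\beta>0$ such that $D_p(N) \geqs \exp(\beta\sqrt{\log N})$ for all large $N$.
\end{itemize}
\end{prop}

\begin{proof}
For (i), let $n$ be large and put $N = \frac{1}{2}n^{1/4}$ and $k = \lfloor \sqrt{\log_p N} \rfloor$. Every restricted irreducible $\SL_k$-module has dimension at most $p^{k^2} \leqs N$, and at most $k^2p^2$ of them fail to be admissible. Lemma \ref{l:digits} with $m = \lceil \exp(\alpha k/2) \rceil$ gives $n' \leqs \sqrt{n}$ such that $\tau(n) \leqs \tau(n')+O(\sqrt{\log n})$. Now iterate as before and apply Proposition \ref{p:program}.

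For (ii), apply Proposition \ref{p:count} with $x = \lfloor (N-1)/2 \rfloor$ and $t = \Lambda_p(x) = O(\sqrt{\log x})$. Taking logarithms, we get $\log D_p(N) \geqs t^{-1}\log x-\log(80(t+1)^4)$, and the result follows.
\end{proof}

By Proposition \ref{p:many} and Theorem \ref{t:growth}(ii), there is a constant $c_2>0$ such that
\[
c_2\frac{(\log N)^{1/4}}{(\log\log N)^{3/4}} \leqs \log D_p(N) \leqs 12\sqrt{\log p\,\log N}
\]
for all large $N$. So any proof of the conjecture must show that the upper bound here has the correct order of magnitude.

\end{document}
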